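\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\mK}{{\mathsf K}}
\newcommand{\cl}{{\mathrm{cl}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D_\rho}
\newcommand{\cC}{\mathcal C}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\hG}{\hat{\mathbf G}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
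\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bOm}{\boldsymbol\Omega}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Logarithmic Controller Order Suffices for a Benign Landscape in Linear Quadratic Gaussian (LQG) Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Policy optimization for linear quadratic Gaussian (LQG) control has no spurious local minima when the controller has as many states as the plant. Smaller controllers can have spurious local minima. We bound their cost by a quantity that does not depend on the plant dimension. At controller order $q$, every local minimum is either exponentially close to the optimal LQG cost or exponentially far from it. The exponent is proportional to $(1-\rho)^2q/(m+p)$, where $m,p$ are the numbers of inputs and outputs and $1-\rho$ measures the stability margin of the optimal closed loop. Hence an order logarithmic in the target accuracy and the initial cost makes every local minimum in the initial sublevel set near-optimal. We show that both alternatives occur, and that for $m=p$ the exponent is sharp up to an absolute constant. The bound also holds at controllable stationary points with positive semidefinite Hessian. As a consequence, almost every gradient trajectory that starts in an explicit open set and stays in a compact set of stabilizing controllers has a near-optimal limit.
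\end{abstract}

\section{Introduction}

We study direct policy search for the linear quadratic Gaussian (LQG) problem. The plant is
\begin{equation}\label{eq:plant}
\dot x=Ax+Bu+w,\qquad y=Cx+v,
\end{equation}
with state $x\in\R^n$, input $u\in\R^m$, measurement $y\in\R^p$, and independent white Gaussian noises of intensities $W\succeq0$ and $V\succ0$. The cost is the steady-state mean of $x^\tr Qx+u^\tr Ru$, where $Q\succeq0$ and $R\succ0$. A policy of order $q$ is a triple $\mK=(A_\mK,B_\mK,C_\mK)$ acting through
\begin{equation}\label{eq:controller}
\dot\xi=A_\mK\xi+B_\mK y,\qquad u=C_\mK\xi,\qquad \xi\in\R^q .
\end{equation}

With full state measurements, gradient descent finds the optimal static gain \cite{fazel}. The dynamic problem is harder, but its landscape is now well understood at full order $q=n$. Minimal stationary points are globally optimal, while non-minimal ones can be saddles with vanishing Hessian \cite{tang}. Zheng, Sun, Fazel and Li \cite{source} attached a transfer function to each stationary point. When this function is nonzero, redrawing the hidden controller modes turns the point into a strict saddle. They asked whether its vanishing certifies optimality, and certificates of this kind were established in \cite{li,zhengtang}. Most recently, Zheng and Tang \cite{zhengtang} proved that non-minimal local minima of any order are globally optimal. Thus there are no spurious local minima at $q=n$.

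These results leave out the minimal local minima of order $q<n$. This case matters for learning-based control, where $n$ may be unknown or very large and the size of the policy is chosen by the user. It is also the classical fixed-order compensation problem. Its stationary points solve the optimal projection equations of Hyland and Bernstein \cite{hyland}, which do not say how good a solution is, and spurious local minima occur already for $n=2$, $q=1$ \cite{zhengtang}. Controller reduction \cite{ren} and convex finite-memory parameterizations \cite{simchowitz} produce good small controllers, but they do not describe the other points at which a search over \eqref{eq:controller} may stop. The closest result we know concerns scalar $\mathcal H_2$ rational approximation, without feedback. There, Baratchart, Stahl and Yattselev \cite{bsy} found the asymptotic error of all irreducible critical points for a fixed function with finitely many branch points.

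We ask how many controller states are needed to make \emph{all} local minima in a sublevel set good. The answer does not involve $n$. To exclude local minima whose suboptimality lies between $\gamma_1$ and $\gamma_2$, it suffices to take $q$ of the order of
\[
\frac{m+p}{(1-\rho)^2}\,\log\frac{\kappa(m+p)(1+\gamma_2)}{(1-\rho)\gamma_1},
\qquad 0<\gamma_1\le1,
\]
where $\kappa$ and $\rho$ describe the size and the stability of the \emph{optimal} closed loop. The plant may be unstable and multivariable. We assume nothing about the norm or the stability margin of the local minimum itself. Matching examples show that the factor $(m+p)/(1-\rho)^2$ and the restriction to a sublevel set are both necessary. The proof has to use the Hessian, since the corresponding statement for stationary points is false.

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:main} states the bound and its sharpness, and Section~\ref{sec:flow} applies it to the gradient flow. Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendix.

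\section{Preliminaries and Problem Statement}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. The spaces $\RH_\infty$ and $\RH_2$ consist of the stable real-rational matrices that are proper and strictly proper, respectively. The norm $\|\cdot\|_2$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(\ii\R,d\omega/2\pi)$, with the Frobenius norm on matrices. We put $\bF^\sim(s)=\bF(-s)^\tr$. The stable and antistable parts of a strictly proper function without imaginary poles are $[\cdot]_+$ and $[\cdot]_-$. Both are orthogonal projections. A signal and its Laplace transform share a symbol.

\subsection{Review of LQG control}

\begin{assumption}
$(A,B)$ and $(A,W^{1/2})$ are stabilizable, and $(C,A)$ and $(Q^{1/2},A)$ are detectable.
\end{assumption}

After a linear change of $u$ and $y$, we take $R=I$ and $V=I$. Let $P,S$ be the stabilizing solutions of
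\[
AP+PA^\tr-PC^\tr CP+W=0,\qquad A^\tr S+SA-SBB^\tr S+Q=0,
\]
and put $L=PC^\tr$ and $M=B^\tr S$. The matrices
\[
A_c=A-BM,\qquad A_f=A-LC
\]
are stable, and the controller $(A-BM-LC,L,-M)$ attains the optimal cost $J^\star$ over all orders \cite[Ch.~14]{zhou}. For a policy of order $q$, define
\[
A_\cl=\begin{bmatrix}A&BC_\mK\\B_\mK C&A_\mK\end{bmatrix},\qquad
B_\cl=\begin{bmatrix}L\\B_\mK\end{bmatrix},\qquad
C_\cl=\begin{bmatrix}M&C_\mK\end{bmatrix}.
\]
Let $\cC_q$ be the set of policies with $A_\cl$ stable, and let $J_q$ be the cost on $\cC_q$. It is real analytic and invariant under the similarity transformations $\mK\mapsto(TA_\mK T^{-1},TB_\mK,C_\mK T^{-1})$. We call $\mK$ controllable if $(A_\mK,B_\mK)$ is, and observable if $(C_\mK,A_\mK)$ is. We use the following standard form of the separation principle.

\begin{lemma}\label{lem:gap}
For $\mK\in\cC_q$, let $\bE(s)=C_\cl(sI-A_\cl)^{-1}B_\cl$. Then
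\[
\gamma(\mK):=J_q(\mK)-J^\star=\|\bE\|_2^2 .
\]
\end{lemma}

\begin{proof}
The control Riccati equation and It\^o's formula give $J_q=\Tr(SW)+\mathbb E|u+Mx|^2$ in steady state. Let $\hat x$ be the Kalman estimate. The error $x-\hat x$ has covariance $P$ and is uncorrelated with $(\hat x,u)$. Hence $J_q=\Tr(SW)+\Tr(MPM^\tr)+\mathbb E|u+M\hat x|^2$. The innovation $\nu=y-C\hat x$ is white with identity intensity, and $\bE$ maps $\nu$ to $u+M\hat x$. This last signal vanishes for the optimal controller.
\end{proof}

From now on we write $x$ for $\hat x$ and work with the system
\begin{equation}\label{eq:innov}
\dot x=Ax+Bu+L\nu,\qquad y=Cx+\nu,\qquad \varepsilon=u+Mx .
\end{equation}
In closed loop with \eqref{eq:controller}, its transfer function from $\nu$ to $\varepsilon$ is $\bE$.

\subsection{Problem Statement}

We want to bound $\gamma(\mK)$ at all local minima of $J_q$, for $q$ much smaller than $n$. No small controller can do well if the optimal one needs an arbitrarily long memory. We therefore quantify the stability of the optimal closed loop. For $\rho\in[1/2,1)$, let
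\[
\D=\{s\in\mathbb C:\ |s-1|\le\rho|s+1|\}.
\]
This is the closed disc with diameter $[\frac{1-\rho}{1+\rho},\frac{1+\rho}{1-\rho}]$. It fills the open right half-plane as $\rho\to1$.

\begin{definition}
Let $\kappa\ge1$. An instance is \emph{$(\kappa,\rho)$-regular} if $A,B,C,L,M$ have norm at most $\kappa$, and the resolvents
\[
\bR_c(s)=(sI-A_c)^{-1},\qquad \bR_f(s)=(sI-A_f)^{-1}
\]
exist and have norm at most $\kappa$ for all $s$ outside the interior of $-\D$.
\end{definition}

\begin{remark}[Relation to exponential stability]
Every instance is regular for some $(\kappa,\rho)$. Indeed, choose $\kappa_0\ge1$ that bounds the five norms and satisfies $\|e^{A_ct}\|,\|e^{A_ft}\|\le\kappa_0e^{-t/\kappa_0}$. Both resolvents are bounded by $2\kappa_0^2$ when $\operatorname{Re}s\ge-1/(2\kappa_0)$ or $|s|\ge3\kappa_0^2$. All other $s$ satisfy $1-|s+1|^2/|s-1|^2>1/(8\kappa_0^5)$. So we may take $\kappa=2\kappa_0^2$ and $1-\rho=1/(16\kappa_0^5)$, whatever the value of $n$.
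\end{remark}

\section{Local Minima and Their Costs}\label{sec:main}

\subsection{A dimension-free bound}

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. Consider a $(\kappa,\rho)$-regular instance of any dimension $n$, and any order $q\ge1$. Suppose that $\mK\in\cC_q$ is either
\begin{enumerate}
\item a local minimum of $J_q$, or
\item a stationary point of $J_q$ that has a positive semidefinite Hessian and is controllable or observable.
\end{enumerate}
Then $\gamma=J_q(\mK)-J^\star$ satisfies
\begin{equation}\label{eq:main}
\gamma\le\left(\frac{\kappa(m+p)(1+\gamma)}{1-\rho}\right)^{N}
\exp\left(-\frac{(1-\rho)^2\,q}{432\,(m+p)}\right).
\end{equation}
\end{theorem}

Inequality \eqref{eq:main} is a dichotomy. If $\gamma\le1$, then $\gamma$ is exponentially small in $q$. If $\gamma>1$, then $\gamma$ is exponentially large in $q$. The following consequence is immediate.

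\begin{corollary}\label{cor:window}
Let $0<\gamma_1<\gamma_2$, and suppose that
\begin{equation}\label{eq:order}
q\ge\frac{432(m+p)}{(1-\rho)^2}
\left(N\log\frac{\kappa(m+p)(1+\gamma_2)}{1-\rho}+\log\frac1{\gamma_1}\right).
\end{equation}
Then $J_q$ has no local minimum with $\gamma_1<\gamma(\mK)\le\gamma_2$. At every controllable or observable stationary point in this range, the Hessian has a negative eigenvalue.
\end{corollary}

For the proof, put $\Theta=\kappa(m+p)(1+\gamma)/(1-\rho)\ge4$. We write $a\lesssim b$ if $a\le\Theta^{N'}b$ for an absolute constant $N'$. The proof applies to any regular system \eqref{eq:innov}, whether or not $L$ and $M$ come from Riccati equations.

The main step turns the $q$ controller states into a $q$-dimensional space of functions. All of them satisfy one weighted inequality, in which the weight measures the suboptimality.

\begin{proposition}\label{prop:key}
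Let $\mK\in\cC_q$ be controllable and stationary, with positive semidefinite Hessian. Then there are $\hG\in\RH_2^{(m+p)\times p}$ and a $q$-dimensional real subspace $\mathcal V\subset\RH_2^{m+2p}$ such that the weight $h(\omega)=\|\hG(\ii\omega)\|_F$ satisfies $h\lesssim1$, and
\begin{align}
\gamma&\lesssim\max_{\D}\|\hG\|_F,\label{eq:key1}\\
\|hf\|_2&\lesssim\max_{\D}|f|\qquad\text{for all }f\in\mathcal V.\label{eq:key2}
\end{align}
\end{proposition}

A space of large dimension contains functions with many zeros in $\D$, and such functions are very small on $\D$. So \eqref{eq:key2} forces the weight to be small.

\begin{lemma}\label{lem:dim}
Let $\hG\in\RH_2$ satisfy $h(\omega):=\|\hG(\ii\omega)\|_F\le1$. Suppose that $\|hf\|_2\le H\max_{\D}|f|$ on a $q$-dimensional real subspace of $\RH_2^{r}$, where $H\ge1$. Then
\[
\max_{\D}\|\hG\|_F\le\frac{2H}{\sqrt{1-\rho}}\exp\left(-\frac{(1-\rho)^2q}{216\,r}\right).
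\]
\end{lemma}

The last ingredient is due to Zheng and Tang \cite{zhengtang}. The appendix includes a short proof under our assumptions.

\begin{lemma}\label{lem:hidden}
An unobservable local minimum of $J_q$ has $\gamma=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\mK$ is controllable and stationary, with positive semidefinite Hessian. Divide the function $\hG$ of Proposition~\ref{prop:key} by a power of $\Theta$ so that $h\le1$. Lemma~\ref{lem:dim} with $r=m+2p\le2(m+p)$, followed by \eqref{eq:key1}, gives \eqref{eq:main}.

For observable $\mK$, replace $(A,B,C,L,M)$ by $(A^\tr,C^\tr,B^\tr,M^\tr,L^\tr)$ and $\mK$ by $(A_\mK^\tr,C_\mK^\tr,B_\mK^\tr)$. This preserves regularity, replaces $\bE$ by $\bE^\tr$, and makes the controller controllable. Case 2 follows. A local minimum is either observable, and then covered by case 2, or covered by Lemma~\ref{lem:hidden}.
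\end{proof}

\begin{remark}[Filtering and model reduction]
With $B=0$, system \eqref{eq:innov} describes reduced-order estimation of $Mx$. With $B=C=0$, it describes multivariable $\mathcal H_2$ model reduction of $M(sI-A)^{-1}L$. Theorem~\ref{thm:main} holds for both. In the latter problem, stationarity under scaling of $C_\mK$ gives $\gamma\le\|M(sI-A)^{-1}L\|_2^2$. So every locally optimal reduced model has an exponentially small error.
\end{remark}

\subsection{Sharpness of the bound}

The next theorem shows that neither the exponent nor the dependence of the right side of \eqref{eq:main} on $\gamma$ is an artifact of the proof.

\begin{theorem}\label{thm:sharp}
The following statements hold.
\begin{enumerate}
\item Let $\rho\in[1/2,1)$ and $m=p$, and let $q$ be a positive multiple of $2m$. There is a $(4/(1-\rho),\rho)$-regular LQG instance with a controllable local minimum $\mK\in\cC_q$ such that
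\[
\frac m5\exp\left(-\frac{96(1-\rho)^2q}{m}\right)\le\gamma(\mK)\le m,
\qquad\text{while}\qquad
\inf_{\cC_q}\gamma\le2m\rho^{4q/m}.
\]
\item For every $q\ge1$ and $\gamma_0>0$, there is a $(3,1/2)$-regular LQG instance with $m=p=1$ and a local minimum $\mK\in\cC_q$ such that $\gamma(\mK)\ge\gamma_0$.
\end{enumerate}
\end{theorem}

Statement 1 also separates approximation from optimization. In these instances a good controller appears once $q/m$ is a large multiple of $(1-\rho)^{-1}$. Poor local minima persist until $q/m$ reaches the order of $(1-\rho)^{-2}$.

Our last example shows that the first-order conditions alone cannot give Theorem~\ref{thm:main}.

\begin{example}
Take the instance and the local minimum of statement 1, with $\rho=1/2$, $m=1$ and any even $q$. Add a decoupled scalar plant with $A=-1$, $B=C=1$ and $W=Q=3$, for which $L=M=1$. Leave this second plant uncontrolled. The combined instance is $(8,1/2)$-regular. Its cost is unchanged when the second column of $B_\mK$ and the second row of $C_\mK$ both change sign. Hence the derivatives in those entries vanish, and the controller is still stationary. The second plant contributes $\|1/(s+1)\|_2^2=1/2$ to $\gamma$, so $1/2\le\gamma\le3/2$ for every even $q$. By Corollary~\ref{cor:window}, these points are strict saddles once $q$ is large.
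\end{example}

\section{Policy Gradient without Perturbations}\label{sec:flow}

By Corollary~\ref{cor:window}, a high-order saddle with $\gamma_1<\gamma\le\gamma_2$ must be both uncontrollable and unobservable. The method of \cite{source} leaves such points by redrawing their hidden modes. For the gradient flow, a suitable initial realization already excludes them as limits. Define
\[
\mu(\mK)=A_\mK A_\mK^\tr-A_\mK^\tr A_\mK+B_\mK B_\mK^\tr-C_\mK^\tr C_\mK .
\]
This matrix plays the role of the conserved imbalance between layers of a linear network \cite{du}.

\begin{corollary}
Assume \eqref{eq:order}. For almost every $\mK_0\in\cC_q$ with $\mu(\mK_0)\succ0$ and $\gamma(\mK_0)\le\gamma_2$, the following holds. If the solution of $\dot\mK=-\nabla J_q(\mK)$ from $\mK_0$ stays in a compact subset of $\cC_q$, then it converges to a controller with $\gamma\le\gamma_1$. Moreover, every controllable policy is similar to one with $\mu\succ0$.
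\end{corollary}

\begin{proof}
Write $\nabla_A,\nabla_B,\nabla_C$ for the blocks of $\nabla J_q$. Differentiating the similarity invariance at $T=I$ gives
\[
\nabla_AA_\mK^\tr-A_\mK^\tr\nabla_A+\nabla_BB_\mK^\tr-C_\mK^\tr\nabla_C=0 .
\]
Along the flow, $-\dot\mu$ is this matrix plus its transpose. So $\mu$ is constant. If $v^*A_\mK=\lambda v^*$ and $v^*B_\mK=0$ with $|v|=1$, then $|A_\mK v|\ge|v^*A_\mK v|=|\lambda|$, and therefore $v^*\mu v\le0$. Thus $\mu\succ0$ implies controllability.

A precompact trajectory of an analytic gradient flow converges to a stationary point \cite{loj}, and we have just shown that this point is controllable. The initial points attracted to stationary points with a negative Hessian eigenvalue form a null set, by the center-stable manifold argument of \cite{lee}. Indeed, they lie in the preimages, under the integer-time flow maps, of countably many manifolds of positive codimension. For all other initial points, Corollary~\ref{cor:window} applies to the limit.

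For the last claim, put $(A_\mK,B_\mK)$ in controllability staircase form. Let $G_0$ be the nonzero block of $B_\mK$ and $G_1,\dots,G_{r-1}$ the subdiagonal blocks of $A_\mK$. All have full row rank. Given positive numbers $a_j$, a block-diagonal similarity replaces each $G_j$ by $\tau a_jG_j$, and all other blocks stay bounded as $\tau\to\infty$. Then
\[
\mu/\tau^2\to\diag\big(a_{j-1}^2G_{j-1}G_{j-1}^\tr-a_j^2G_j^\tr G_j\big)_{j=1}^r,\qquad G_r:=0 .
\]
The limit is positive definite if the ratios $a_{j-1}/a_j$ are large.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We have shown that the controller order needed for a benign LQG landscape is set by the stability of the optimal closed loop and by the desired accuracy. The plant dimension plays no role (Theorem~\ref{thm:main}). For $m=p$, the exponential rate is determined up to an absolute constant (Theorem~\ref{thm:sharp}). We have not tried to optimize that constant or $N$. The results concern exact stationary points. They give no iteration count, and the statement about the gradient flow assumes that the trajectory stays in a compact set. A dimension-free complexity bound for a local search method of logarithmic order is a natural next goal.

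\section*{Appendix}
\setcounter{subsection}{0}

We first record some closed-loop identities. We then prove Lemma~\ref{lem:hidden}, Proposition~\ref{prop:key}, Lemma~\ref{lem:dim} and Theorem~\ref{thm:sharp}, in that order.

\subsection{Closed-loop responses and proof of Lemma~\ref{lem:hidden}}

System \eqref{eq:innov} can be written as $\dot x=A_cx+B\varepsilon+L\nu$, and also as $\dot x=A_fx+Bu+Ly$. From a zero initial state we therefore have $(u,y)=\bPhi(\varepsilon,\nu)$ and $(\varepsilon,\nu)=\bPsi(u,y)$, where
\[
\bPhi=I+\begin{bmatrix}-M\\C\end{bmatrix}\bR_c\begin{bmatrix}B&L\end{bmatrix},\qquad
\bPsi=\bPhi^{-1}=I+\begin{bmatrix}M\\-C\end{bmatrix}\bR_f\begin{bmatrix}B&L\end{bmatrix}.
\]
Let $\bPhi_1$ consist of the first $m$ columns of $\bPhi$. Let $\bPsi_1$ and $\bPsi_2$ consist of the first $m$ and the last $p$ rows of $\bPsi$. Let $\bXi$ be the closed-loop transfer function from $\nu$ to $\xi$.

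Inject a signal $d=(d_u,d_y)$ at the terminals of the controller:
\[
\dot\xi=A_\mK\xi+B_\mK(y-d_y),\qquad u=C_\mK\xi+d_u .
\]
Then $(u,y)-d$ and $\xi$ are the signals of the undisturbed loop driven by $\nu-\bPsi_2d$. Hence
\begin{equation}\label{eq:inject}
\xi=\bXi(\nu-\bPsi_2d),\qquad \varepsilon=\bE\nu+\bH d,\qquad
\bH:=\bPsi_1-\bE\bPsi_2,\qquad \bH\bPhi_1=I .
\end{equation}
The feedback $d=D\xi$ amounts to a change of $(A_\mK,C_\mK)$ that is linear in $D$. So at a stationary point,
\begin{equation}\label{eq:stat}
\langle\bE,\bH D\bXi\rangle=0\qquad\text{for all }D\in\R^{(m+p)\times q}.
\end{equation}
Finally, consider the free response from $(x,\xi)=(x_0,0)$. Subtracting $e^{A_ft}x_0$ from $x$ gives the response from rest to $\nu=C\bR_fx_0$. The free response therefore has
\begin{equation}\label{eq:free}
\varepsilon=(\bE C+M)\bR_fx_0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
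Choose coordinates $\xi=(\xi_1,\xi_2)$ such that $\xi_2$ affects neither $\xi_1$ nor $u$, with $\dot\xi_2=\Lambda\xi_2+A_{21}\xi_1+B_2y$. The matrix $\Lambda$ is stable. Replace $\Lambda$ by $\Lambda'$, and add $Z\,(u,y)$ to $\dot\xi_2$ for a constant matrix $Z$. This leaves $\bE$, $\bH$ and $\xi_1$ unchanged. For $(\Lambda',Z)$ near $(\Lambda,0)$, the new policy is therefore again a local minimum.

Let $\bW=\bPhi\left[\begin{smallmatrix}\bE\\I\end{smallmatrix}\right]$ be the map from $\nu$ to $(u,y)$. Apply \eqref{eq:stat} with $d=D\xi_2$ at $(\Lambda',Z)$ and at $(\Lambda',0)$, and subtract. This gives
\[
\langle\bE,\bH D(sI-\Lambda')^{-1}Z\bW\rangle=0 .
\]
The left side is linear in $Z$ and analytic in $\Lambda'$ on the connected set of stable matrices. So it vanishes for all $D,Z$ and all $\Lambda'=-\lambda I$ with $\lambda>0$. Thus $[\bH^\sim\bE\bW^\sim]_+$ vanishes at every $\lambda>0$, and hence identically. Since $\bPsi_2\bW=I$, we conclude that $\gamma=\langle\bE,\bH(\bPhi_1\bE\bPsi_2)\bW\rangle=0$.
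\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Regularity gives $\|\bR_c(\ii\omega)\|,\|\bR_f(\ii\omega)\|\lesssim(1+|\omega|)^{-1}$ and $\|\bPhi\|_\infty,\|\bPsi\|_\infty\lesssim1$. The circle $\partial\D$ has length $\lesssim1$, and $\operatorname{Re}s\ge(1-\rho)/2$ on $\D$. We have no bound on $A_\mK$, on $B_\mK$, or on the decay rate of $A_\cl$, and none will be used.

\medskip\noindent\textbf{Step 1: Bounds that follow from stationarity.}
Let $X,Y$ solve
\[
A_\cl X+XA_\cl^\tr+B_\cl B_\cl^\tr=0,\qquad A_\cl^\tr Y+YA_\cl+C_\cl^\tr C_\cl=0,
\]
and partition them according to $(x,\xi)$. The map from $\nu$ to $y$ equals $I$ at infinity. So $a^\tr\bXi=0$ implies $a^\tr(sI-A_\mK)^{-1}B_\mK=0$, and controllability gives $X_{22}\succ0$. A similarity transformation preserves our hypotheses, so we may assume
\[
X=\begin{bmatrix}\Sigma+\Pi\Pi^\tr&\Pi\\\Pi^\tr&I\end{bmatrix},\qquad\Sigma\succeq0 .
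\]
Here $\Pi\xi$ is the regression of $x$ on $\xi$, as in \cite{hyland}. Note that $\|a^\tr\bXi\|_2=|a|$. From $x=\bR_c(B\bE+L)\nu$ and \eqref{eq:free},
\[
\Tr X_{11}=\|\bR_c(B\bE+L)\|_2^2\lesssim1,\qquad
\Tr Y_{11}=\|(\bE C+M)\bR_f\|_2^2\lesssim1 .
\]
In particular $\|\Pi\|,\|\Sigma\|\lesssim1$. The gradient with respect to $A_\mK$ is $2(YX)_{22}$, so $Y_{21}\Pi+Y_{22}=0$. Consequently
\begin{equation}\label{eq:Ysplit}
\begin{bmatrix}\Pi\\I\end{bmatrix}^\tr Y\begin{bmatrix}\Pi\\I\end{bmatrix}+Y_{22}=\Pi^\tr Y_{11}\Pi .
\end{equation}

The Hankel singular values of $\bE$ are the singular values of $Y^{1/2}\left[\begin{smallmatrix}\Sigma^{1/2}&\Pi\\0&I\end{smallmatrix}\right]$. The first block column has nuclear norm at most $\|Y_{11}^{1/2}\|_F\|\Sigma^{1/2}\|_F$. By \eqref{eq:Ysplit}, the second has nuclear norm at most $\|Y_{11}^{1/2}\|_F\|\Pi\|_F$. The $\mathcal H_\infty$ norm of a function in $\RH_2$ is at most twice the sum of its Hankel singular values \cite{glover}. Hence
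\begin{equation}\label{eq:Hinf}
\|\bE\|_\infty\lesssim1,\qquad\|\bH\|_\infty\lesssim1 .
\end{equation}

\medskip\noindent\textbf{Step 2: The controller state as a lossless system.}
Define
\begin{gather*}
A_0=A_\mK+B_\mK C\Pi,\qquad L_0=L-\Pi B_\mK,\qquad F=L_0+\Sigma C^\tr,\\
\tilde x=x-\Pi\xi,\qquad\zeta=y-C\Pi\xi=C\tilde x+\nu,\qquad z=\zeta-B_\mK^\tr\xi .
\end{gather*}
The signal $z$ is modeled on the backward noise of stochastic realization theory \cite{lindquist}. It is a linear function of $(y,\xi)$, so the controller has access to it. The closed loop becomes
\[
\dot{\tilde x}=A_f\tilde x+L_0\zeta+(A\Pi+BC_\mK-\Pi A_0)\xi,\qquad\dot\xi=A_0\xi+B_\mK\zeta .
\]
Its Gramian in these coordinates is $\diag(\Sigma,I)$. The three blocks of the Lyapunov equation read
\begin{gather}
A_0+A_0^\tr+B_\mK B_\mK^\tr=0,\qquad A\Pi+BC_\mK-\Pi A_0=-FB_\mK^\tr,\label{eq:blocks}\\
A_f\Sigma+\Sigma A_f^\tr-\Sigma C^\tr C\Sigma+FF^\tr=0 .\label{eq:ric}
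\end{gather}
Equation \eqref{eq:ric} gives $\|F\|\lesssim1$. The second identity in \eqref{eq:blocks} gives
\begin{equation}\label{eq:xtilde}
\dot{\tilde x}=A_f\tilde x-\Sigma C^\tr\zeta+Fz .
\end{equation}
The pair $(A_0,B_\mK)$ is controllable, so $A_0$ is stable by \eqref{eq:blocks}. Put
\begin{gather*}
\bN=(sI-A_0)^{-1}B_\mK,\qquad\bU=I-B_\mK^\tr\bN,\\
\bF=C\bR_fF,\qquad\bOm=I+C\bR_f\Sigma C^\tr,\qquad\bT=\bOm^{-1}\bF .
\end{gather*}
From $B_\mK B_\mK^\tr=(sI-A_0)+(-sI-A_0^\tr)$ we obtain
\begin{equation}\label{eq:lossless}
\bU^\sim\bU=I,\qquad\bU\bN^\sim=-B_\mK^\tr(sI-A_0)^{-1},\qquad\|\bN^\sim b\|_2=|b|\quad(b\in\R^q).
\end{equation}
Multiplying \eqref{eq:ric} by $C\bR_f$ on the left and $\bR_f^\sim C^\tr$ on the right gives
\begin{equation}\label{eq:kalman}
\bOm\bOm^\sim=I+\bF\bF^\sim .
\end{equation}

The state matrix of $\bOm^{-1}$ is $A_f-\Sigma C^\tr C$, and it is stable. Indeed, let $v^*$ be a left eigenvector with eigenvalue $\lambda$ and $\operatorname{Re}\lambda\ge0$. Then \eqref{eq:ric} gives $2\operatorname{Re}\lambda\,v^*\Sigma v+|C\Sigma v|^2+|F^\tr v|^2=0$. So $C\Sigma v=0$ and $v^*A_f=\lambda v^*$, which is impossible.

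By \eqref{eq:kalman}, $\|\bOm^{-1}\|_\infty\le1$ and $\|\bT\|_\infty^2\le1-\|\bOm\|_\infty^{-2}$. Since $\|\bOm\|_\infty\lesssim1$, the functions $(I-\bU\bT)^{-1}$ and $(I-\bT\bU)^{-1}$ are stable with norms $\lesssim1$.

Take Laplace transforms with initial state $(\tilde x_0,\xi_0)$. Equations \eqref{eq:xtilde} and \eqref{eq:lossless} give
\begin{equation}\label{eq:loop}
\zeta=\bOm^{-1}(\nu+C\bR_f\tilde x_0)+\bT z,\qquad z=\bU(\zeta+\bN^\sim\xi_0).
\end{equation}
Thus the maps from $\nu$ to $\zeta$, $\xi$ and $z$ are
\[
\bV=(I-\bT\bU)^{-1}\bOm^{-1},\qquad\bXi=\bN\bV,\qquad\bZ=\bU\bV,
\]
and $\bV,\bV^{-1},\bZ$ are stable with norms $\lesssim1$. A free response satisfies
\begin{equation}\label{eq:zfree}
(I-\bU\bT)z=\bU(\bOm^{-1}C\bR_f\tilde x_0+\bN^\sim\xi_0),
\qquad\text{so}\qquad\|z\|_2\lesssim|x_0|+|\xi_0| .
\end{equation}

\medskip\noindent\textbf{Step 3: A gradient whose poles do not depend on the controller.}
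Define
\[
\bG=[\bH^\sim\bE\bZ^\sim]_+ .
\]
This is half the gradient of the cost with respect to a dynamic feedback from $z$ to $d$. It is a variant of the transfer functions in \cite{source,li,zhengtang}, which use $y$ in place of $z$. The change divides out the inner function $\bU$, a device familiar from scalar rational approximation \cite{bsy}. The poles of $\bG$ are closed-loop poles, over which we have no control. We remove them by a well-conditioned factor.

Let $\bR=(sI-A_\cl)^{-1}$. We have $\bH=D_d+C_\cl\bR B_d$ and $\bZ=I+C_z\bR B_\cl$, where
\[
D_d=\begin{bmatrix}I&0\end{bmatrix},\qquad B_d=\diag(B,-B_\mK),\qquad
C_z=\begin{bmatrix}C&-C\Pi-B_\mK^\tr\end{bmatrix}.
\]
The Lyapunov equations give $\bR B_\cl B_\cl^\tr\bR^\sim=\bR X+X\bR^\sim$ and $\bR^\sim C_\cl^\tr C_\cl\bR=Y\bR+\bR^\sim Y$. With $C_G=D_d^\tr C_\cl+B_d^\tr Y$, it follows that
\[
[\bH^\sim\bE]_+=C_G\bR B_\cl,\qquad
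\bG=C_G\bR(B_\cl+XC_z^\tr)=C_G\bR\begin{bmatrix}F\\0\end{bmatrix}.
\]
By the first formula, \eqref{eq:stat} says that $C_G\left[\begin{smallmatrix}\Pi\\I\end{smallmatrix}\right]=0$. So $C_G=C_1\begin{bmatrix}I&-\Pi\end{bmatrix}$, where $C_1$ is the first block column of $C_G$. Since $\|Y^{1/2}B_d\|_F=\|\bH-D_d\|_2\lesssim1$, we have
\[
\|C_1\|\le\|M\|+\|Y^{1/2}B_d\|\,\|Y_{11}\|^{1/2}\lesssim1 .
\]
Thus $\bG$ is $C_1$ times the free response of $\tilde x$ from $(\tilde x_0,\xi_0)=(F,0)$, taken column by column. For this response, \eqref{eq:loop} gives $\zeta=\bT(I+z)$ and $I+z=(I-\bU\bT)^{-1}$. By \eqref{eq:xtilde},
\[
\bG=C_1\bR_f(F-\Sigma C^\tr\bT)(I-\bU\bT)^{-1}.
\]

Take a spectral factorization $I+\bF^\sim\bF=\bS\bS^\sim$ with $\bS,\bS^{-1}\in\RH_\infty$ \cite[Ch.~13]{zhou}. Then $\|\bS\|_\infty\lesssim1$ and $\|\bS^{-1}\|_\infty\le1$. Set
\begin{equation}\label{eq:Ghat}
\hG=\bG(I-\bU\bT)\bS\in\RH_2,\qquad h(\omega)=\|\hG(\ii\omega)\|_F .
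\end{equation}
Then $\|\bG(\ii\omega)\|_F\lesssim h(\omega)\lesssim1$. By \eqref{eq:kalman}, $\bT(I+\bF^\sim\bF)=\bOm^{-1}(I+\bF\bF^\sim)\bF=\bOm^\sim\bF$. Therefore
\[
\hG=C_1\bR_f\big(F(I+\bF^\sim\bF)-\Sigma C^\tr\bOm^\sim\bF\big)(\bS^{-1})^\sim .
\]
The factors $\bF^\sim$, $\bOm^\sim$ and $(\bS^{-1})^\sim$ have norms $\lesssim1$ in the closed left half-plane. The factors $\bR_f$ and $\bF$ have norms $\lesssim1$ outside the interior of $-\D$. Hence
\begin{equation}\label{eq:poles}
\text{all poles of $\hG$ lie in the interior of $-\D$, and $\|\hG\|_F\lesssim1$ on $-\partial\D$.}
\end{equation}

\medskip\noindent\textbf{Step 4: Proof of \eqref{eq:key1}.}
Let $\boldsymbol\Delta=\bPhi_1\bE\bV^{-1}\in\RH_2$, so that $\bE=\bH\boldsymbol\Delta\bV$ and $\|\boldsymbol\Delta\|_2\lesssim\sqrt\gamma$. The antistable part of $\boldsymbol\Delta\bU^\sim$ is a constant matrix times $(-sI-A_0^\tr)^{-1}B_\mK$. By \eqref{eq:lossless}, it equals $D\bN\bU^\sim$ for some real $D$. With $\boldsymbol\Delta'=[\boldsymbol\Delta\bU^\sim]_+$ we get $\boldsymbol\Delta=D\bN+\boldsymbol\Delta'\bU$, that is,
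\[
\bE=\bH D\bXi+\bH\boldsymbol\Delta'\bZ .
\]
By \eqref{eq:stat}, $\gamma=\langle\bG,\boldsymbol\Delta'\rangle\lesssim\|\hG\|_2\sqrt\gamma$. So $\gamma\lesssim\|\hG\|_2^2$. Now $\|\hG\|_2^2$ is the integral of $\Tr(\hG(-s)^\tr\hG(s))/(2\pi\ii)$ along the imaginary axis. By \eqref{eq:poles} we can move the contour to $\partial\D$, which gives $\|\hG\|_2^2\lesssim\max_{\D}\|\hG\|_F$.

\medskip\noindent\textbf{Step 5: The Hessian.}
Fix $b\in\R^q$ and put $\delta=|\Pi b|$. Let $x_b,\xi_b,\varepsilon_b,z_b$ be the free response from $(x,\xi)=(0,b)$. By \eqref{eq:Ysplit} and $x_b=\bR_cB\varepsilon_b$,
\begin{equation}\label{eq:small}
\|\varepsilon_b\|_2=(b^\tr Y_{22}b)^{1/2}\lesssim\delta,\qquad\|x_b\|_2\lesssim\delta .
\end{equation}
Take $a\in\R^q$ and standard basis vectors $e_k\in\R^{m+p}$, $e_l\in\R^p$. Add a term $b\iota$ to $\dot\xi$, with $\iota$ scalar, and close the two loops
\[
d=t\,e_ka^\tr\xi,\qquad\iota=t\,e_l^\tr z .
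\]
Since $z$ is linear in $(y,\xi)$, this moves $\mK$ along a straight line, parameterized by $t$, in the space of policies of order $q$. By \eqref{eq:inject} and superposition,
\begin{align*}
\varepsilon&=\bE\nu+\bH d+\varepsilon_b\iota,\\
\xi&=\bXi\nu-\bXi\bPsi_2d+\xi_b\iota,\\
z&=\bZ\nu+\bZ_dd+z_b\iota,
\end{align*}
where $\bZ_d=\begin{bmatrix}0&I\end{bmatrix}-\bZ\bPsi_2$ has norm $\lesssim1$. The perturbed map from $\nu$ to $\varepsilon$ is therefore $\bE+t\bE_1+t^2\bE_2+O(t^3)$, with
\begin{align*}
\bE_1&=\bH e_ka^\tr\bXi+\varepsilon_be_l^\tr\bZ,\\
\bE_2&=\bH e_k(a^\tr\xi_b)e_l^\tr\bZ+\varepsilon_b(e_l^\tr z_b)e_l^\tr\bZ
-\bH e_k(a^\tr\bXi\bPsi_2e_k)a^\tr\bXi+\varepsilon_b(e_l^\tr\bZ_de_k)a^\tr\bXi .
\end{align*}
The Hessian condition reads $\|\bE_1\|_2^2+2\langle\bE,\bE_2\rangle\ge0$. We have $\|\bE_1\|_2\lesssim|a|+\delta$. The four terms of $\langle\bE,\bE_2\rangle$ are treated as follows.
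\begin{itemize}
\item The first equals $\langle\bG_{kl},a^\tr\xi_b\rangle=a^\tr\beta$, where $\beta=\int_0^\infty g(\tau)\xi_b(\tau)\,d\tau$ and $g$ is the impulse response of $\bG_{kl}$.
\item Since $\varepsilon_b=\bH\bPhi_1\varepsilon_b$, the second equals $\langle\bG e_l,\bPhi_1\varepsilon_b\,(e_l^\tr z_b)\rangle$. Its modulus is $\lesssim\delta\|hz_b\|_2$.
\item By \eqref{eq:Hinf} and the Cauchy--Schwarz inequality, the third and fourth have moduli $\lesssim|a|^2$ and $\lesssim\delta|a|$.
\end{itemize}
Put $\theta^2=\delta^2+\delta\|hz_b\|_2$. We have shown that $0\le2a^\tr\beta+\Theta^{N'}(|a|^2+\theta^2)$ for all $a$, with $N'$ absolute. The choice $a=-\Theta^{-N'}\beta$ gives $|\beta|\lesssim\theta$.

Consider the state $\int_0^\infty g(\tau)(x_b(\tau),\xi_b(\tau))\,d\tau$. Its controller part is $\beta$. Its plant part has norm at most $\|\bG\|_2\|x_b\|_2\lesssim\delta$. The free response of $z$ from this state is $t\mapsto\int_0^\infty g(\tau)z_b(t+\tau)\,d\tau$, whose transform is $[\bG_{kl}^\sim z_b]_+$. So \eqref{eq:zfree} gives $\|[\bG_{kl}^\sim z_b]_+\|_2\lesssim\theta$ for all $k,l$.

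By \eqref{eq:Ghat}, each entry of $\hG$ is a sum of $p$ entries of $\bG$, multiplied by scalar functions $\sigma\in\RH_\infty$ of norm $\lesssim1$. Since $[\sigma^\sim f]_+=[\sigma^\sim[f]_+]_+$, we obtain
\[
\|[\hG_{kl}^\sim z_b]_+\|_2\lesssim\theta .
\]
By \eqref{eq:poles}, the antistable part is given on the imaginary axis by
\[
[\hG_{kl}^\sim z_b]_-(s)=\frac1{2\pi\ii}\oint_{\partial\D}\frac{\hG_{kl}(-s')z_b(s')}{s-s'}\,ds' .
\]
Its $L^2$ norm is therefore $\lesssim\max_{\D}|z_b|$. Summing the squares of both parts over $k,l$ gives $\|hz_b\|_2^2\lesssim\delta^2+\delta\|hz_b\|_2+\max_{\D}|z_b|^2$. Hence
\begin{equation}\label{eq:future}
\|hz_b\|_2\lesssim\delta+\max_{\D}|z_b| .
\end{equation}

\medskip\noindent\textbf{Step 6: Proof of \eqref{eq:key2}.}
It remains to bound $\delta$. Drive the closed loop from rest at time $-\infty$ by
\[
\nu(t)=B_\cl^\tr e^{-A_\cl^\tr t}\begin{bmatrix}0\\b\end{bmatrix}\quad(t<0),\qquad\nu(t)=0\quad(t>0).
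\]
This input has two-sided transform $\bXi^\sim b$. The state at time $0$ is $X\left[\begin{smallmatrix}0\\b\end{smallmatrix}\right]=(\Pi b,b)$. Record the past as $r_b(t)=(\varepsilon(-t),\nu(-t))$ for $t>0$, so that $r_b\in\RH_2^{m+p}$. From $\dot x=A_cx+B\varepsilon+L\nu$ and Cauchy's formula for $e^{A_ct}$,
\[
\Pi b=\int_0^\infty e^{A_ct}\begin{bmatrix}B&L\end{bmatrix}r_b(t)\,dt
=\frac1{2\pi\ii}\oint_{\partial\D}(sI+A_c)^{-1}\begin{bmatrix}B&L\end{bmatrix}r_b(s)\,ds .
\]
By regularity,
\begin{equation}\label{eq:delta}
\delta\lesssim\max_{\D}|r_b| .
\end{equation}

The output $\varepsilon$ has two-sided transform $\bE\bXi^\sim b$. Its part in $t>0$ is the free response from $(\Pi b,b)$, which has norm $\lesssim\delta$ by \eqref{eq:Ysplit}. Since $h$ is even and $h\lesssim1$, we get
\[
\|hr_b\|_2\lesssim\|h\bXi^\sim b\|_2+\delta\lesssim\|h\bN^\sim b\|_2+\delta .
\]
Equation \eqref{eq:zfree} with $(\tilde x_0,\xi_0)=(-\Pi b,b)$ gives $|\bN^\sim b|\le2|z_b|+|C\bR_f\Pi b|$ pointwise on the imaginary axis. Thus
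\begin{equation}\label{eq:past}
\|hr_b\|_2\lesssim\|hz_b\|_2+\delta .
\end{equation}
Let $\mathcal V=\{(z_b,r_b):b\in\R^q\}$. The map $b\mapsto(z_b,r_b)$ is linear, and it is injective because $\|\bXi^\sim b\|_2=|b|$. Inequalities \eqref{eq:future}, \eqref{eq:delta} and \eqref{eq:past} together give \eqref{eq:key2}. \qed

\subsection{Proof of Lemma~\ref{lem:dim}}

We may assume $\hG\ne0$. Let $\phi$ be a scalar spectral factor of $h^2$. It is rational and stable, has no zeros in the open right half-plane, and satisfies $|\phi(\ii\omega)|=h(\omega)$. The rational function $\hG/\phi$ has Frobenius norm one on the imaginary axis and no poles to its right. By the maximum principle, $\|\hG\|_F\le|\phi|\le1$ in the right half-plane.

Use the coordinate $\lambda=(s-1)/(s+1)$, in which $\D=\{|\lambda|\le\rho\}$. The function $U=-\log|\phi|$ is nonnegative and harmonic on $|\lambda|<1$. Divide the circle $|\lambda|=\rho$ into $n_0=\lceil\pi/(1-\rho)\rceil\le4/(1-\rho)$ equal arcs, with midpoints $\lambda_j$. On the $j$-th arc,
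\[
\left|\frac{\lambda-\lambda_j}{1-\bar\lambda_j\lambda}\right|\le\frac{\pi\rho/n_0}{1-\rho^2}\le\frac12 .
\]
Harnack's inequality then gives $U(\lambda_j)/3\le U(\lambda)\le3U(\lambda_j)$ on that arc. By the mean value property, $\sum_jU(\lambda_j)\le3n_0U(0)$. Put $H'=H/\sqrt{1-\rho}$ and
\[
d_j=\left\lfloor\frac{3U(\lambda_j)+\log H'}{\log2}\right\rfloor+1,\qquad
\beta(\lambda)=\prod_j\left(\frac{\lambda-\lambda_j}{1-\bar\lambda_j\lambda}\right)^{d_j}.
\]
On the $j$-th arc, $|\beta/\phi|\le2^{-d_j}e^{3U(\lambda_j)}<1/H'$.

Suppose that $q>2r\sum_jd_j$. Then the subspace contains some $f\ne0$ that vanishes to order $d_j$ at every $\lambda_j$. The function $g=\phi f/\beta$ lies in $\mathcal H_2$, and $\|g\|_2=\|hf\|_2>0$. On $\D$ we have $|g(s)|\le\|g\|_2/\sqrt{2\operatorname{Re}s}\le\|g\|_2/\sqrt{1-\rho}$. Hence $|f|<\|hf\|_2/H$ on $\partial\D$, and so on all of $\D$. This contradicts the hypothesis. Therefore
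\[
q\le2r\sum_jd_j\le\frac{2rn_0}{\log2}\big(9U(0)+\log(2H')\big)
\le\frac{12r}{1-\rho}\big(9U(0)+\log(2H')\big).
\]
By Harnack's inequality again, on $\D$ we have
\[
U\ge\frac{1-\rho}{2}\,U(0)\ge\frac{(1-\rho)^2q}{216\,r}-\log(2H').
\]
Since $\|\hG\|_F\le e^{-U}$, the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Call a compact set of parameters a \emph{trap} for a continuous function if the minimum over the set is strictly below the minimum over its boundary. A trap contains a local minimum. It remains a trap, with nearly the same minimum value, under small uniform perturbations of the function. Throughout, $\lambda(s)=(s-1)/(s+1)$.

\medskip\noindent\textbf{Statement 1.}
We build a target that is large at high frequencies and has many tiny bumps at low frequencies. The local minimum spends all its states on the bumps.

\emph{The target.} Write $q=2mk$ and $r=\rho^2$. Fix distinct $\omega_1,\dots,\omega_k\in(0,0.4)$ and put $\omega_{-l}=-\omega_l$. For $\eta\ge0$, let $\zeta$ range over the $4k$ points $\lambda(\ii\omega_l+\eta(2\pm\ii\sqrt3))$, $l=\pm1,\dots,\pm k$. Define
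\[
\beta(z)=\prod_\zeta\frac{z-r\zeta}{1-r\bar\zeta z},\qquad
f_\eta(s)=\frac{\sqrt2}{s+1}\,\beta(r\lambda(s)).
\]
Here $\beta$ is a Blaschke product with real coefficients. The functions $\sqrt2\lambda^j/(s+1)$, $j\ge0$, are orthonormal. So $\|f_\eta\|_2^2$ is the mean of $|\beta(r\lambda)|^2$ over $|\lambda|=1$, and it is less than $1$. Keeping the first $2k$ terms in this basis gives an approximation of order $2k$ with squared error at most $r^{4k}=\rho^{4q/m}$.

At $\eta=0$, every $\zeta$ lies on the unit circle within an angle $\pi/4$ of $-1$. For $|\lambda|=1$ and $|\arg\lambda|\le\pi/4$ we thus have $\operatorname{Re}(\bar\zeta\lambda)\le0$. Each factor of $|\beta(r\lambda)|^2$ is then
\[
1-\frac{(1-r^2)^2}{|1-r^2\bar\zeta\lambda|^2}\ge1-(1-\rho^4)^2\ge e^{-48(1-\rho)^2},
\]
where we used $1-x\ge e^{-3x}$ on $[0,0.88]$. Hence
\begin{equation}\label{eq:f0}
\tfrac14e^{-96(1-\rho)^2q/m}\le\|f_0\|_2^2<1 .
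\end{equation}

\emph{The instance.} Write $\beta(z)=c_1(I-zA_1)^{-1}b_1$ with real $A_1,b_1,c_1$ of norm at most one. For example, take the backward shift on the finite-dimensional subspace of the Hardy space of the disc that it generates from $\beta$, with $b_1=\beta$ and $c_1$ the evaluation at $0$. Let $A,L,M$ be block diagonal, with $m$ copies of
\[
-(I-rA_1)^{-1}(I+rA_1),\qquad\sqrt2(I-rA_1)^{-1}b_1,\qquad c_1,
\]
respectively. Their norms are at most $2/(1-\rho)$. Each block of $(sI-A)^{-1}$ equals $(s+1)^{-1}(I-r\lambda A_1)^{-1}(I-rA_1)$, so $M(sI-A)^{-1}L=f_\eta I_m$. Outside the interior of $-\D$ we have $|\lambda|\le1/\rho$ and $|s+1|\ge2/3$. The resolvent has norm at most $3/(1-\rho)$ there.

Let $AP_0+P_0A^\tr=-I$ and $A^\tr S_0+S_0A=-I$. For $\tau>0$, set
\[
B=\tau S_0^{-1}M^\tr,\quad C=\tau L^\tr P_0^{-1},\quad W=I/\tau+LL^\tr,\quad Q=I/\tau+M^\tr M .
\]
The Riccati solutions are $P_0/\tau$ and $S_0/\tau$, so the optimal gains are exactly $L$ and $M$. For small $\tau$ this LQG instance is $(4/(1-\rho),\rho)$-regular. Let $\bK$ denote the transfer function of a policy. As $\tau\to0$, any compact set of policies with stable $A_\mK$ becomes stabilizing, and $\gamma$ converges uniformly on it to $\|f_\eta I+\bK\|_2^2$. The truncation above then gives the bound on $\inf\gamma$. It remains to find a trap for the limit function.

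\emph{The trap.} Consider
\[
\bK(s)=\sum_{l=\pm1}^{\pm k}D_l\big((s-\ii\omega_l)I+\eta Z_l\big)^{-1},\qquad
D_{-l}=\bar D_l,\quad Z_{-l}=\bar Z_l,
\]
with $D_l,Z_l\in\mathbb C^{m\times m}$ and $Z_l$ near $I$. For small $\eta>0$, such a function has a real controllable realization of order $q$. Every nearby realization has a transfer function of the same form, with nearby $(D,Z)$. To see this, separate the $2k$ eigenvalue clusters by their spectral projectors, and normalize each square block of $B_\mK$ to $I$. So a local minimum in $(D,Z)$ gives a local minimum in $\cC_q$.

Minimizing over $D$ is an orthogonal projection. It leaves $m\|f_\eta\|_2^2-\psi_\eta(Z)$, where $\psi_\eta=\Tr(\mathsf b\,\mathsf G^{-1}\mathsf b^*)$. The row $\mathsf b$ has blocks
\[
f_\eta(\ii\omega_lI+\eta Z_l^*)=\eta^2\big(a_l\,\varpi(Z_l^*)+o(1)\big),\qquad\varpi(z)=z^2-4z+7,\quad a_l\ne0 .
\]
The Gram matrix $\mathsf G$ has diagonal blocks $X(Z_l)/\eta$, where $ZX(Z)+X(Z)Z^*=I$. Its off-diagonal blocks stay bounded as $\eta\to0$. Hence, uniformly for $Z_l$ near $I$,
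\[
\eta^{-5}\psi_\eta(Z)\to\sum_l|a_l|^2\chi(Z_l),\qquad\chi(Z)=\Tr\big(X(Z)^{-1}\varpi(Z)\varpi(Z)^*\big).
\]
Put $Z=I+\Delta$. Then $\varpi(Z)=4I-2\Delta+\Delta^2$ and
\[
2X(Z)=I-\tfrac12(\Delta+\Delta^*)+\tfrac14\big(\Delta^2+2\Delta\Delta^*+(\Delta^*)^2\big)+O(\|\Delta\|^3).
\]
Substitution gives $\chi(I+\Delta)=32m-8\|\Delta\|_F^2+O(\|\Delta\|^3)$. So $I$ is a strict local maximum of $\chi$.

Fix a small closed ball around $(I,\dots,I)$ in the variables $Z$, and then take $\eta$ small. The ball is a trap for $-\psi_\eta$. The cost is a coercive quadratic in $D$, uniformly on this ball. So the product of the ball with a large ball in $D$ is a trap for $\|f_\eta I+\bK\|_2^2$. Its minimum value tends to $m\|f_0\|_2^2$ as $\eta\to0$. Taking first $\eta$ and then $\tau$ small, we obtain statement 1 from \eqref{eq:f0}.

\medskip\noindent\textbf{Statement 2.}
We use a stable plant $\bP(s)=C(sI-A)^{-1}B$ with $W=Q=0$. Then $L=M=0$ and $\gamma=\|\bK/(1-\bP\bK)\|_2^2$.

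For $a>0$ and $w\in\mathbb C$ with $|w|<e^{-a}$, let $\Upsilon(w)$ be the mean of $|w+e^{a\zeta}|^{-2}$ over $|\zeta|=1$. Expanding in powers of $w$ and $\bar w$ gives
\[
\frac{\Upsilon(e^{-a}x)}{\Upsilon(0)}=\sum_{k,l\ge0}c_{kl}(-x)^k(-\bar x)^l,\qquad
c_{kl}=e^{-a(k+l)}\,\frac{I_0\big(2a\sqrt{(k+1)(l+1)}\big)}{I_0(2a)},
\]
where $I_0$ is the modified Bessel function. Since $|e^{-a\zeta}|\le e^a$, we have $0\le c_{kl}\le1$. Since $I_0(t)\sim e^t/\sqrt{2\pi t}$, the limit of $c_{kl}$ as $a\to\infty$ is $(k+1)^{-1/2}$ for $k=l$ and zero otherwise. The series thus converges in $C^2(\{|x|\le1/2\})$ to $\sum_k|x|^{2k}/\sqrt{k+1}$, which has a nondegenerate minimum at $0$. Fix $a$ large. Then $\Upsilon(e^{-a}x)$ has a unique minimizer in a small disc around $x=0$, and it is interior. By conjugation symmetry it is real. So $\Upsilon$ has a strict local minimum at a real $w_0$ with $|w_0|<e^{-a}/4$.

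Let $\bK_0$ have McMillan degree $q$ and relative degree one, with all poles and zeros in the open left half-plane. Parameterize policies of order $q$ by the coefficients of their numerator and monic denominator. On a small closed ball around $\bK_0/(1+w_0)$, every policy is stable and has the form $\bK=\bK_0/(1+w(s))$, with $w\in\RH_\infty$ uniformly close to $w_0$. Only the center has $w\equiv w_0$. The ball is therefore a trap, with positive minimum value, for
\begin{equation}\label{eq:avg}
\frac1{2\pi}\int_{\R}|\bK_0(\ii\omega)|^2\,\Upsilon(w(\ii\omega))\,d\omega .
\end{equation}

For an integer $T\ge1$ and $\omega_0>0$, put
\[
\sigma(s)=\exp\left(\frac{a\,\lambda(s)^T}{(1+s/\omega_0)^2}\right),\qquad\bP=\frac{1-\sigma}{\bK_0}.
\]
In the closed right half-plane, $|\sigma|\ge e^{-a}\ge2|w|$. So $1-\bP\bK=(w+\sigma)/(1+w)$ is bounded away from zero there, and $\bK/(1-\bP\bK)=\bK_0/(w+\sigma)$. Let first $T\to\infty$ and then $\omega_0\to\infty$. By the Riemann--Lebesgue lemma and dominated convergence, the squared norm of this function tends to \eqref{eq:avg}. The convergence is uniform on the ball, by equicontinuity in the coefficients. So the ball is a trap for suitable $T$ and $\omega_0$.

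The function $\bP$ is analytic in the right half-plane, continuous on its closure, and vanishes at infinity. It is therefore a uniform limit of real polynomials in $1/(s+1)$ without constant term. Replace $\bP$ by such a polynomial, close enough to preserve closed-loop stability and the trap. Realize it with $A=-I+A_1/6$, where $A_1$ is a nilpotent shift matrix. Then $\|(sI-A)^{-1}\|\le2$ whenever $|s+1|\ge2/3$.

Finally, replace $(B,C)$ by $(\tau B,\tau C)$ and $\bK$ by $\bK/\tau^2$. This preserves local minima and multiplies $\gamma$ by $\tau^{-4}$. For small $\tau$, the instance is $(3,1/2)$-regular and its local minimum has $\gamma\ge\gamma_0$. \qed

\end{document}
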